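\documentclass[prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Sharp resolution threshold for decoherent histories in an expanding apparatus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how finely the magnetization can be resolved in the expanding-tree
apparatus of Fert\'e, Farci and Cao before its histories cease to decohere. The
threshold is the fourth root of the variance per qubit. For $N$ qubits it is a
power of $N$ in the apparatus phase, $(\log N)^{1/4}$ at the transition, and of
order one in the encoding phase. Above it, we prove that the decoherence
functional approaches that of an explicit classical process in trace norm, for
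sharp projectors as well as Gaussian measurements. With a summable margin, this
holds for histories of unlimited duration. At or below the threshold, a
three-time sum rule fails. In this model, objectivity therefore increases the
amount of coarse-graining that decoherence requires.
\end{abstract}
\maketitle

A macroscopic quantity appears to follow a definite trajectory, provided that it
is not examined too closely. The decoherent histories approach makes this
precise by requiring the branches labeled by different coarse trajectories to be
nearly orthogonal~\cite{griffiths,gmh}. Quantum Darwinism asks instead whether
information is copied redundantly, and calls such information
objective~\cite{zurek}. This Letter asks how closely one may look, and finds that
the answer depends on objectivity.

Redundant records of past events make the histories of those events
decohere~\cite{rzz,strasberg26}. Decoherence also arises in isolated systems from
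chaos~\cite{srs}, from spectral dephasing~\cite{gu}, or from permutation degrees
of freedom acting as an internal bath~\cite{pcrr}. For an extensive observable of
$N$ spins, the familiar sufficient resolution is
$\sigma\gg\sqrt N$~\cite{poulin,kb}. Cao recently showed that Gaussian
measurements with $\sigma\sim\sqrt N$ generally disturb equilibrium fluctuations,
with exceptions at infinite temperature and, heuristically, at critical
points~\cite{cao26}. That work leaves projective measurements open.

The closest earlier work is that of Fert\'e, Farci and Cao~\cite{ffc}, whose tree
model has a transition between an apparatus and a scrambler (see also~\cite{fc}).
They considered Gaussian measurements with a resolution comparable to the full
standard deviation of the magnetization, hence at least of order $\sqrt N$. Using
a linearized recursion and numerics, they found that the probability sum rules
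hold in both phases, and that they fail when $\sigma=O(1)$. Their estimate was
derived for a fixed number of times, away from the transition, and was expected
to be uniform in the duration. The resolutions between the two extremes were not
explored.

In this Letter, we locate the threshold between these extremes and prove matching
results on its two sides. It lies below $N^{1/4}$ throughout the phase diagram.
Our positive result controls the whole decoherence functional, covers arbitrary
sharp bins and the critical point, and is uniform in the duration. The proofs are
in the Supplemental Material.

\medskip\noindent\textbf{Model and resolution threshold.}
We use the model of Ref.~\cite{ffc}. A qubit $S$ and the root of a binary tree
start in $\ket\Psi=(\ket{00}+\ket{11})/\sqrt2$. At each step, every apparatus
qubit is split in two by the isometry
\begin{equation}\label{eq:v}
v=\sum_{k=0,1}\big(e^{-iX\theta/4}\ket k\big)^{\otimes2}\bra k e^{-iX\theta/4}
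 =\sum_\pm \ket{\pm A}\ket{\pm A}\bra{\pm B},\qquad 0<\theta<\pi/2 .
\end{equation}
Here $\ket{\pm A}$ and $\ket{\pm B}$ are eigenvectors of
\begin{equation}
A=cZ-sY,\qquad B=cZ+sY,\qquad c=\cos\tfrac\theta2,\quad s=\sin\tfrac\theta2 .
\end{equation}
Thus each step reads the spins along $B$ and writes two copies along $A$. There
are $N_t=2^t$ apparatus qubits at time $t$, and $V_t=v^{\otimes N_{t-1}}$ denotes
the step that creates them. We write $[O]=\sum_jO_j$ for a collective spin
component. The monitored magnetization is $Q_t=[Z]$, and the magnetization about
to be copied is $W_t=[B]$. Both have variance of order
\begin{equation}
\eta_t^2:=N_t\chi_t,\qquad \chi_t:=\sum_{r=0}^t(2\cos^2\theta)^r .
\end{equation}
The variance per qubit diverges for $\theta\le\theta_c=\pi/4$. The range
$\theta<\theta_c$ is the apparatus phase, where small fractions of the qubits are
correlated with $S$, and $\theta>\theta_c$ is the encoding phase~\cite{ffc}. With
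$x_1=-\log_2\cos\theta$, the threshold that we shall establish is
\begin{equation}\label{eq:threshold}
\sigma_*(t):=\chi_t^{1/4}\asymp
\begin{cases}
N_t^{(1-2x_1)/4}, & \theta<\theta_c,\\
(\log N_t)^{1/4}, & \theta=\theta_c,\\
1, & \theta>\theta_c .
\end{cases}
\end{equation}

A heuristic picture explains this formula. An unread measurement of resolution
$\sigma$ acts as a rotation $e^{iuQ_t}$ with a random $u\sim1/\sigma$ (see,
e.g.,~\cite{cao26}). The rotation changes the overlap of the writing and reading
axes from $\cos\theta$ to
\begin{equation}\label{eq:gamma}
\gamma(u)=\bra{+A}e^{-iuZ}Be^{iuZ}\ket{+A}=\cos\theta+2s^2\sin^2u .
\end{equation}
It therefore shifts $W_t$ by about $\eta_t/\sigma^2$. Each step also adds shot
noise of size $\sqrt{N_t}$, which hides the shift when $\sigma\gg\sigma_*$.

\medskip\noindent\textbf{Decoherent histories.}
At each time $\tau\le t\le T$ we apply Kraus operators $K^t_m=k^t_m(Q_t)$ of
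\emph{absolute} resolution $\sigma_t$, of either of two kinds:
\begin{itemize}
\item \emph{Gaussian:} $k^t_m(q)=(2\pi\sigma_t^2)^{-1/4}e^{-(m-q)^2/4\sigma_t^2}$,
with $m\in\mathbb R$.
\item \emph{Projective:} the $k^t_m$ are the indicator functions of any partition
of $\mathbb R$ into intervals of length at least $\sigma_t$.
\end{itemize}
A time without measurement has $\sigma_t=\infty$. The setting of Ref.~\cite{ffc}
is Gaussian, with $\sigma_t\asymp\eta_t$. The history states are
\begin{equation}
\ket{\vec m}=K^T_{m_T}V_T\cdots K^\tau_{m_\tau}V_\tau V_{\tau-1}\cdots V_1\ket\Psi .
\end{equation}
It is convenient to store each outcome coherently in a register, whose state is
the wave function $\phi^t_q(m)=k^t_m(q)$ when $Q_t=q$. Let $D$ be the final
reduced state of $S$ and all the registers. After tracing out $S$, its matrix
elements are the overlaps $\langle\vec m'|\vec m\rangle$, that is, the
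decoherence functional.

We compare $D$ with a classical process. Draw $w_{\tau-2}$ from the Born
distribution of $W_{\tau-2}$, and let $\rho_S(w_{\tau-2})$ be the corresponding
conditional state of $S$. For $t\ge\tau-1$, with independent standard Gaussians
$\xi_t$, set
\begin{equation}\label{eq:process}
w_t=2\cos\theta\,w_{t-1}+\sin\theta\sqrt{N_t}\,\xi_t,\qquad
q_t=\frac{w_t+2w_{t-1}}{2c}=2c\,w_{t-1}+s\sqrt{N_t}\,\xi_t .
\end{equation}
Registers that passively read the trajectory $(q_t)$ end up in the state
\begin{equation}
D_{\rm cl}=\E\Big[\rho_S(w_{\tau-2})\otimes\bigotimes_{t=\tau}^T\proj{\phi^t_{q_t}}\Big].
\end{equation}

\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on $\theta$, such that for all
$3\le\tau\le T$ and all measurements as above,
\begin{equation}\label{eq:main}
\|D-D_{\rm cl}\|_1\le\mathcal E:=
C\sum_{t=\tau}^T\Big(\frac{\sigma_*(t)}{\sigma_t}\Big)^{1/3}+Ce^{-\tau/C}.
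\end{equation}
\end{theorem}

For a fixed number of times, $\mathcal E\to0$ as $\tau\to\infty$ whenever
$\sigma_t/\sigma_*(t)\to\infty$. A margin such as $\sigma_t\ge t^4\sigma_*(t)$
makes $\mathcal E\to0$ uniformly in $T$. In the encoding phase, one may thus
follow the magnetization forever with a resolution polylogarithmic in the number
of qubits.

Two consequences connect \eqref{eq:main} to the usual criteria. First, let
$\Delta^{\mathbf t}$ be the difference between the outcome distribution when only
the times in $\mathbf t$ are monitored and the marginal on $\mathbf t$ when all
are. This is the probe used in Refs.~\cite{srs,ffc}. Both distributions are
within $\mathcal E$ of the same classical law, so
\begin{equation}\label{eq:sumrule}
\|\Delta^{\mathbf t}\|_1\le2\mathcal E\qquad\text{for every }\mathbf t .
\end{equation}
The same argument gives the sum rules for merging adjacent bins.

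Second, projective histories leave records. In that case $D_{\rm cl}$ is block
diagonal in $\vec m$, so it has a purification
$\sum_{\vec m}\ket{\psi_{\vec m}}\otimes\ket{\text{registers}=\vec m}$ in which
the $\psi_{\vec m}$ occupy orthogonal subspaces of the purifying system. By
Uhlmann's theorem and the Fuchs--van de Graaf inequality, some isometry $I$ on
the apparatus satisfies
$\sum_{\vec m}\|I\ket{\vec m}-\ket{\psi_{\vec m}}\|^2\le\mathcal E$. A single
measurement on the apparatus at time $T$ then identifies the entire history, with
error probability at most $\mathcal E$.

The scale $\sigma_*$ cannot be lowered.

\begin{theorem}\label{thm:lower}
Monitor the times $\tau,\tau+1,\tau+2$ with a common resolution $\sigma$, and let
$\mathbf t=\{\tau,\tau+2\}$. For every $\theta$ and $K<\infty$ there is
$\delta>0$ such that, for all large $\tau$ and all $0<\sigma\le K\sigma_*(\tau)$,
\begin{equation}
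\|\Delta^{\mathbf t}\|_1\ge\delta .
\end{equation}
This holds for Gaussian measurements. For bins of width $\sigma$, it holds on
average over independent uniform offsets of the three grids.
\end{theorem}

Hence, in any fixed window of at least three times, the histories decohere if and
only if $\sigma/\sigma_*\to\infty$. In particular, \emph{every diverging
resolution suffices if and only if $\theta>\theta_c$}. The transition can be read
off from the decoherence condition alone, without reference to $S$. It also
follows that the estimate $\Delta^{\mathbf t}=O(\sigma^{-2})$, obtained in
Ref.~\cite{ffc} for $\sigma\asymp\eta_\tau$, does not extend in $L^1$ norm to all
diverging resolutions when $\theta\le\theta_c$.

\medskip\noindent\textbf{Statistics of the histories.}
Theorem~\ref{thm:upper} also gives the law of the histories, in total variation
and on scales far below the shot noise. The sequence $w_t/\sqrt{N_t}$ is
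autoregressive, with coefficient $\sqrt2\cos\theta$. For $\theta>\theta_c$ it is
a discrete Ornstein--Uhlenbeck process. For $\theta<\theta_c$ the martingale
$w_t/(2\cos\theta)^t$ is bounded in $L^2$ and freezes at a random value. These
are the two behaviors found in Ref.~\cite{ffc}. At $\theta_c$, which was excluded
there, $w_t/\sqrt{N_t}$ is a random walk with step variance $1/2$. The critical
histories therefore age, with a correlation coefficient asymptotic to
$\sqrt{t/t'}$ for $t'\ge t\gg1$. Finally, $S$ enters $D_{\rm cl}$ only through
$w_{\tau-2}$. Up to $\mathcal E$, no history, however long, reveals more about
$S$ than this single number.

\medskip\noindent\textbf{Conclusion.}
Decoherent histories occur in both phases of the expanding apparatus, at
different resolutions. The amplification that makes a record objective also
amplifies the effect of looking at it, so the working apparatus needs more
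coarse-graining than the scrambler. This is compatible with
Refs.~\cite{rzz,strasberg26}, since the redundant variable is much coarser than
the histories that fail to decohere. Our results concern the model \eqref{eq:v}.
They fix the threshold but not the optimal rate of convergence: we do not claim
that the exponent $1/3$ is optimal, and for $\sigma_t\asymp\eta_t$ our
exponential rate is slower than the $\eta_\tau^{-2}$ predicted in
Ref.~\cite{ffc}. Whether a similar threshold governs lattice models with
long-range order remains open.

\section*{Supplemental Material}

The proof of Theorem~\ref{thm:upper} has two stages. We first show that the tree
may be dephased in the $B$ basis at every late step, which leaves a Markov chain
for $W_t$ coupled to quantum registers. We then replace the registers by
classical ones, one at a time. The Fourier representation of the measurements
follows Ref.~\cite{ffc}.

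Constants $C$ depend only on $\theta$ and may change from line to line. We write
$P_q$ and $E_n$ for the spectral projectors of $Q_t$ and $W_t$. The measurement
at time $t$ is the isometry $U_t=\sum_qP_q\otimes\ket{\phi_q}$, where the time
label of $\phi$ is omitted. Lemmas~\ref{lem:spin} and~\ref{lem:copy} hold for any
Kraus functions $k^t_m\ge0$, whatever their resolution.

\subsection{Collective spin of the tree}

\noindent\textbf{Identities and moments.}
Let $A'=sZ+cY$, so that $Z=cA+sA'$, $Y=-sA+cA'$ and
$B=\cos\theta\,A+\sin\theta\,A'$. From \eqref{eq:v}, a single $X$ or $A'$ on an
output of $v$ has no matrix element within its range. Also
$v^\dagger(X\otimes X)v=-v^\dagger(A'\otimes A')v=X$. Hence
\begin{equation}\label{eq:ident}
[A]V_t=2V_tW_{t-1},\qquad V_t^\dagger[A']V_t=V_t^\dagger[X]V_t=0,\qquad
V_t^\dagger\big([A']^2+[X]^2\big)V_t=2N_t .
\end{equation}
Without monitoring, $\langle[X]\rangle=0$ at all times, so
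$\langle[A']^2\rangle=N_t$ and
$\langle W_t^2\rangle=4\cos^2\theta\,\langle W_{t-1}^2\rangle+N_t\sin^2\theta$.
With $W_0^2=1$, this gives
\begin{equation}\label{eq:second}
\max(N_t,\ \eta_t^2\sin^2\theta)\le\langle W_t^2\rangle\le\eta_t^2 .
\end{equation}
For real $z$ we have
$v^\dagger(e^{zB}\otimes e^{zB})v\le e^{Cz^2}e^{2z\cos\theta\,B}$. For small $z$
the two operators agree to first order, and for the remaining $z$ it suffices to
increase $C$. Tensor powers preserve the order of positive operators. Iterating
gives $\langle e^{zW_t}\rangle\le e^{Cz^2\eta_t^2}$, and therefore
\begin{equation}\label{eq:fourth}
\langle W_t^4\rangle\le C\eta_t^4 .
\end{equation}

\noindent\textbf{Growth under monitoring.}
Let $\mathbf J^2=[X]^2+[Y]^2+[Z]^2$, and let $\Pi_J$ project onto its eigenvalue
$J(J+2)$. Define $\omega$ by
\begin{equation}
\omega^2=c^4+s^4=\tfrac12(1+\cos^2\theta)\in(\tfrac12,1).
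\end{equation}
Since $2\omega^2>\max(1,2\cos^2\theta)$, we have $\eta_t/N_t\le C\omega^t$.

\begin{lemma}\label{lem:spin}
In the monitored dynamics, $\langle\mathbf J^2\rangle\le C(2\omega)^{2t}$ at time $t$.
\end{lemma}

\begin{proof}
Let $\psi$ be the global vector just before $U_t$, and set
$y_t=\|W_tU_t\psi\|$. The parts of $[Y]$ that change $Q_t$ by $\pm2$ are
$Y_\pm=([Y]\mp i[X])/2$. They obey $Y_\pm U_t=U_\pm Y_\pm$, where
$U_\pm=\sum_qP_q\otimes\ket{\phi_{q\mp2}}$. By \eqref{eq:ident}, the vectors
$[X]\psi$ and $[A']\psi$ have norm at most $\sqrt{2N_t}$. Thus
\[
W_tU_t\psi=\big(cU_t[Z]+sU_+Y_++sU_-Y_-\big)\psi
=\Big(c^2U_t-\frac{s^2}2(U_++U_-)\Big)[A]\psi+O(\sqrt{N_t}).
\]
All overlaps $\langle\phi_q|\phi_{q'}\rangle$ are nonnegative, so
$\|c^2\phi_q-\frac{s^2}2(\phi_{q-2}+\phi_{q+2})\|\le\omega$. It follows that
$y_t\le2\omega y_{t-1}+C2^{t/2}$. As $2\omega>\sqrt2$, we get
$y_t\le C(2\omega)^t$. Finally, $\mathbf J^2$ commutes with the measurement, and
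$\langle\mathbf J^2\rangle=4y_{t-1}^2+2N_t$ by \eqref{eq:ident}.
\end{proof}

\subsection{Reduction to a hidden Markov chain}

\noindent\textbf{Copying hides coherence.}
The next lemma says that, at small total spin, the following step of monitoring
is almost blind to coherences in the $B$ basis.

\begin{lemma}\label{lem:copy}
Let $N=N_t$, and let the $O_n$ be operators of norm at most one on $S$ and the
registers up to time $t+1$. Set
$F=U_{t+1}^\dagger(\sum_nE_n\otimes O_n)U_{t+1}$. Let $F_{\rm off}$ be the
off-diagonal part of $V_{t+1}^\dagger FV_{t+1}$ in the product $B$ basis. Then
$F_{\rm off}$ commutes with $\Pi_J$, and
\begin{equation}
\|F_{\rm off}\Pi_J\|\le C\,\frac{J+\sqrt N}{N}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $F_{\rm off}$ is invariant under permutations of the qubits, so it
commutes with $\Pi_J$. Since $\|F_{\rm off}\|\le2$, we may assume that $N$ is
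large and $J/N$ is below a small constant.

\emph{Matrix elements.} Label the $B$ basis by sign strings $x$. Then
$V_{t+1}\ket x=\ket{xx}$ in the $A$ basis. The operator-valued entry
$\bra{x'x'}F\ket{xx}$ depends only on the number $k$ of plus signs in $x$ and on
the numbers $i,j$ of plus and minus signs flipped to obtain $x'$. Call it
$f_{kij}$, and put $h=i+j$ and $\mathcal N_{kij}=\binom ki\binom{N-k}j$. We claim
that
\begin{equation}\label{eq:entries}
\|f_{kij}\|\le\frac1{\mathcal N_{kij}},\qquad
\|f_{kij}\|\le(2N+1)^3\sin^{2h}\theta .
\end{equation}
The first bound holds because $\|F\|\le1$, and the column $xx$ of $F$ contains
this entry $\binom{2k}{2i}\binom{2N-2k}{2j}\ge\mathcal N_{kij}^2$ times.

For the second, write
$F=\sum_{q,n,q'}P_qE_nP_{q'}\otimes\bra{\phi_q}O_n\ket{\phi_{q'}}$, which has
$(2N+1)^3$ terms. Each $P_qE_nP_{q'}$ is an average, with phases, of operators
$g^{\otimes2N}$ with $g=e^{iuZ}e^{i\kappa B}e^{iu'Z}$. On the Bloch sphere, the
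axes $A$ and $B$ both lie at angle $\theta/2$ from $Z$. After the first rotation,
the image of $A$ is at angle $\theta/2$ from $Z$, hence within $\theta$ of $B$.
After the second, it is still within $\theta$ of $B$, hence within $3\theta/2$ of
$Z$. After the third, it is within $2\theta<\pi$ of $A$. Thus
$|\bra{\mp A}g\ket{\pm A}|\le\sin\theta$, which proves the second bound.

Let $1_k$ project onto the strings with $k$ plus signs. Let $L_{ij}$ be the sum
of all operations that flip $i$ plus signs and $j$ minus signs. Then
\[
F_{\rm off}=\sum_{i+j\ge1}\sum_kL_{ij}1_k\otimes f_{kij}.
\]
Fix $\epsilon>0$ with $18(\epsilon+\sqrt\epsilon)\le1/2$, and assume
$J\le\epsilon N$.

\emph{Terms with $h\le\epsilon N$.} The operator $L_{ij}$ is the coefficient of
$y^iz^j$ in $g^{\otimes N}$, where now
$g=\big(\begin{smallmatrix}1&z\\y&1\end{smallmatrix}\big)$. By Schur--Weyl
duality, $g^{\otimes N}$ acts on the range of $\Pi_J$ as $(\det g)^{(N-J)/2}$
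times the $J$th symmetric power of $g$. For $|y|=|z|=r$, its norm there is at
most $(1+r^2)^{N/2}(1+r)^J$. Cauchy's estimate with $r=h/(J+\sqrt{hN})$ gives
\[
\|L_{ij}\Pi_J\|\le\big(e^{3/2}(J+\sqrt{hN})/h\big)^h .
\]
On the range of $\Pi_J$, both $k$ and $N-k$ exceed $N/4$, so
$\mathcal N_{kij}\ge(N/4h)^h$. The sum over $k$ for a given pair $(i,j)$
therefore has norm at most
\[
\|L_{ij}\Pi_J\|\max_k\|f_{kij}\|\le\Big(18\,\frac{J+\sqrt{hN}}N\Big)^h
\le18\sqrt h\;2^{1-h}\,\frac{J+\sqrt N}N .
\]
There are $h+1$ pairs for each $h$, and the sum over $h\ge1$ converges to the
required bound.

\emph{Terms with $h>\epsilon N$.} The squared Hilbert--Schmidt norm of
$L_{ij}1_k$ is at most $2^N\mathcal N_{kij}$. This operator is permutation
invariant, so each of its singular values in the sector $J$ is repeated
\[
d_J=\frac{2(J+1)}{N+J+2}\binom N{(N-J)/2}\ge\frac{2^Ne^{-J^2/N}}{(N+1)^2}
\]
times. Hence $\|L_{ij}1_k\Pi_J\|^2\le(N+1)^2e^{J^2/N}\mathcal N_{kij}$.
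Multiplying by the product of the two bounds \eqref{eq:entries}, we find
\[
\|L_{ij}1_k\Pi_J\otimes f_{kij}\|^2\le(N+1)^2(2N+1)^3\,e^{J^2/N}\sin^{2\epsilon N}\theta .
\]
This is exponentially small once $(J/N)^2\le\epsilon|\ln\sin\theta|$, and there
are at most $(N+1)^3$ terms.
\end{proof}

\noindent\textbf{Inserting the dephasings.}
Insert complete dephasing in the $B$ basis just after $U_t$, successively for
$t=T,T-1,\dots,\tau-2$. The first insertion does not affect $D$. Suppose that the
later ones are in place, and take an observable of norm at most one on $S$ and
the registers. Evolved back to just after $U_{t+1}$, it is diagonal in the $B$
basis and permutation invariant. It thus has the form $\sum_nE_n\otimes O_n$.
Inserting the dephasing at time $t$ changes its expectation by
$\langle F_{\rm off}\rangle$, evaluated in the original monitored state. By
Lemmas~\ref{lem:spin} and~\ref{lem:copy}, this is at most $C\omega^t$. The state
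$D_{\rm deph}$ obtained after all the insertions therefore satisfies
\begin{equation}\label{eq:deph}
\|D-D_{\rm deph}\|_1\le C\omega^\tau,\qquad\text{uniformly in }T .
\end{equation}

In the dephased dynamics, the apparatus affects the future only through the value
of $W_t$. Put $N=N_t$. Given $W_{t-1}=w$, we may take the state before $U_t$ to
be a product state $\ket w$, with $N/2\pm w$ qubits in $\ket{\pm A}$. One step is
the channel $\mathcal M_t$ that outputs $W_t=n$ together with the unnormalized
register state
\begin{equation}\label{eq:channel}
\mathcal M_t(w)_n=\sum_{q,q'}\bra wP_{q'}E_nP_q\ket w\;\ket{\phi_q}\bra{\phi_{q'}} .
\end{equation}
Without monitoring, $W_t$ is the census of the classical two-type branching
process of Kesten and Stigum~\cite{ks}.

\noindent\textbf{Generating function.}
With $d=u-u'$, we have
\begin{equation}\label{eq:gen}
\bra we^{-iu'Q_t}e^{i\kappa W_t}e^{iuQ_t}\ket w=a_+^{N/2+w}a_-^{N/2-w},\qquad
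a_\pm=\bra{\pm A}e^{idZ}e^{-iuZ}e^{i\kappa B}e^{iuZ}\ket{\pm A}.
\end{equation}
For small complex $u,d,\kappa$, and $\lambda=|d|+|\kappa|$, Taylor expansion gives
\begin{equation}\label{eq:loga}
\ln a_\pm=\pm i\big(cd+\gamma(u)\kappa\big)-\tfrac12(sd+\kappa\sin\theta)^2
+O(|u|\lambda^2+\lambda^3).
\end{equation}
The term linear in $(d,\kappa)$ is exact, by \eqref{eq:gamma}. The quadratic term
is evaluated at $u=0$. There $\bra{\pm A}ZB\ket{\pm A}=c$, and the cross term
follows from $c(1-\cos\theta)=s\sin\theta$.

\subsection{Classical limit of the chain}

\noindent\textbf{One step.}
Let $g_{\mu,\Lambda}$ be the normal density of mean $\mu$ and variance $\Lambda$.
Its lattice version $\nu_{\mu,\Lambda}$ equals $2g_{\mu,\Lambda}$ on the even
integers in the allowed range of $W$, and vanishes elsewhere. Let $p(q,n)$ be the
joint density of $(q_t,w_t)$ in \eqref{eq:process} when $w_{t-1}$ has density
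$g_{\mu,\Lambda}$. It is nondegenerate, because the linear map from
$(w_{t-1},\sqrt{N_t}\,\xi_t)$ to $(q_t,w_t)$ has determinant $2s\ne0$.

\begin{lemma}\label{lem:step}
Let $N=N_t$ and $\bar\sigma=\min(\sigma_t,\sqrt N)$. Assume $\Lambda\asymp N$,
$|\mu|\le N/4$ and $1\le\ell\le\sqrt N$. Then
\begin{equation}\label{eq:step}
\sum_{n\in2\mathbb Z}\Big\|\sum_w\nu_{\mu,\Lambda}(w)\mathcal M_t(w)_n
-2\int p(q,n)\proj{\phi_q}\,dq\Big\|_1
\le C\varepsilon+C\sqrt{\frac\ell{\bar\sigma}},\qquad
\varepsilon:=\frac1\ell+\frac{|\mu|}{\ell^2\sqrt N}.
\end{equation}
For any $\mu$, the left side is at most $C$.
\end{lemma}

\begin{proof}
Both terms on the left are positive and have bounded total trace, which gives the
last claim. We may therefore assume that $\varepsilon$ is below a small constant.
In particular, $\ell$ and $N$ are large.

\emph{Smoothing the register.} Fix a smooth, real, even function $\hat b$
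supported in $[-1,1]$, with $\hat b(0)=1$. Put
\[
b(r)=\int\frac{du}{2\pi}\,\hat b(\ell u)e^{iur},\qquad
\tilde\phi_q=\int b(q-r)\phi_r\,dr .
\]
Then $\int b=1$, $\int|b|\le C$ and $\int|r\,b(r)|\,dr\le C\ell$.

In the state $\ket w$, $Q_t$ is a sum of $N$ independent signs, each of variance
$s^2$. Its law is thus unimodal, with maximum $O(N^{-1/2})$. The same is true of
the Gaussian law of $q_t$, and $2\sum_np(q,n)$ is at most $C$ times its density.
A unimodal law of this height gives probability at most
$C(1+|r|)(\sigma_t^{-1}+N^{-1/2})$ to the points within $|r|$ of a
$\sigma_t$-separated set, such as the bin edges. For Gaussian registers,
$\|\phi_q-\phi_{q-r}\|^2=2-2e^{-r^2/8\sigma_t^2}\le|r|/\sigma_t$. In every case,
\[
\E\|\phi_q-\tilde\phi_q\|^2\le C\int|b(r)|\,\E\|\phi_q-\phi_{q-r}\|^2\,dr
\le C\ell/\bar\sigma .
\]
Replacing $\phi$ by $\tilde\phi$ in both terms of \eqref{eq:step} therefore costs
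at most $C\sqrt{\ell/\bar\sigma}$.

\emph{Fourier representation.} After this replacement, the operator inside the
norm is $\iint H_n(r,r')\ket{\phi_r}\bra{\phi_{r'}}\,dr\,dr'$, with
\[
H_n(r,r')=\iint\frac{du\,du'}{(2\pi)^2}\int_{-\pi/2}^{\pi/2}\frac{d\kappa}\pi\,
e^{-iur+iu'r'-i\kappa n}\,\hat b(\ell u)\hat b(\ell u')\,(G-G_0).
\]
Here
\[
G=\sum_w\nu_{\mu,\Lambda}(w)\,a_+^{N/2+w}a_-^{N/2-w},\qquad
G_0=\sum_{l\in\mathbb Z}\hat p(d,\kappa+\pi l),
\]
and $\hat p$ is the characteristic function of $p$:
\begin{equation}\label{eq:phat}
\ln\hat p(d,\kappa)=-\frac N2(sd+\kappa\sin\theta)^2+i\mu\alpha_0-\frac\Lambda2\alpha_0^2,
\qquad\alpha_0=2(cd+\kappa\cos\theta).
\end{equation}
The $\phi_r$ are unit vectors, so it suffices to bound $\sum_n\iint|H_n|$.

Let $\bar n$ be an even integer nearest to $2\mu\cos\theta$, and define
\[
\Phi=\hat b(\ell u)\,\hat b(\ell u-\ell d)\,\Phi_0,\qquad
\Phi_0=e^{-i(2c\mu d+\bar n\kappa)}(G-G_0).
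\]
Regard $\Phi$ as a function of the scaled variables
$(\ell u,\sqrt Nd,\sqrt N\kappa)$, the last of which is periodic. Rescaling and
linear phases preserve the $L^1$ norm of an inverse Fourier transform. Moreover,
$(1+|\cdot|^2)^{-2}$ is integrable in three dimensions. The Cauchy--Schwarz
inequality and Plancherel's theorem thus give
\begin{equation}\label{eq:sobolev}
\sum_n\iint|H_n|\le C\|\Phi\|_{H^2},
\end{equation}
where $\|\cdot\|_{H^2}$ is the $L^2$ Sobolev norm with two derivatives in the
scaled variables. The two cutoffs have bounded derivatives in these variables,
since $\ell\le\sqrt N$. They confine us to $|u|\le1/\ell$ and $|d|\le2/\ell$.

\emph{The central region.} Fix a small constant $\lambda_0$. Consider complex
arguments with $|u|\le2/\ell$, $\lambda\le\lambda_0$, and
$|{\rm Im}\,d|,|{\rm Im}\,\kappa|\le N^{-1/2}$. Define $\alpha$ by
$i\alpha=\ln a_+-\ln a_-$, so that $|\alpha|\le C\lambda_0$. Since
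$|\mu|\le N/4$, extending the sum in $G$ to all even $w$ costs $O(e^{-N/C})$ when
$\lambda_0$ is small. Poisson summation gives
\[
\sum_{w\in2\mathbb Z}2g_{\mu,\Lambda}(w)e^{i\alpha w}
=\sum_{l\in\mathbb Z}e^{i\mu(\alpha+\pi l)-\Lambda(\alpha+\pi l)^2/2}.
\]
The terms with $l\ne0$, here and in $G_0$, are also exponentially small in $N$.
The prefactor $(a_+a_-)^{N/2}=e^{O(N\lambda_0^2)}$ and the phase factor
$e^{O(\sqrt N)}$ in $\Phi_0$ do not change these conclusions.

By \eqref{eq:gamma} and \eqref{eq:loga},
$\alpha-\alpha_0=O(|u|^2\lambda+|u|\lambda^2+\lambda^3)$. Comparison with
\eqref{eq:phat} shows that the remaining term of $G$ is
$\hat p(d,\kappa)e^{\mathcal R}$, where
\[
|\mathcal R|\le C\big(N|u|\lambda^2+N\lambda^3+|\mu||u|^2\lambda\big).
\]
In terms of $R=\sqrt N\lambda$, this implies both
\[
|\mathcal R|\le C\varepsilon(1+R)^3\qquad\text{and}\qquad
|\mathcal R|\le C(\varepsilon+\lambda_0)R^2+C\varepsilon R .
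\]
Nondegeneracy of $p$ gives
$|e^{-i(2c\mu d+\bar n\kappa)}\hat p|\le Ce^{-R^2/C}$. Now use
$|e^{\mathcal R}-1|\le|\mathcal R|e^{|\mathcal R|}$, with the first bound in the
prefactor and the second in the exponent. For small $\lambda_0$ and
$\varepsilon$, we obtain
\[
|\Phi_0|\le C\varepsilon e^{-R^2/C}+Ce^{-N/C}.
\]
The function $\Phi_0$ is analytic. By Cauchy's estimates, its first two
derivatives in the scaled variables obey the same bound at the real points of the
support of $\Phi$ with $|\kappa|\le\lambda_0/2$.

\emph{The outer region.} At $u=d=0$ we have
$|a_\pm|^2=1-\sin^2\theta\sin^2\kappa$. For large $\ell$, it follows that
$|a_\pm|\le1-1/C$ on the real part of the support with
$\lambda_0/2\le|\kappa|\le\pi/2$. There $G$, $G_0$ and their first two
derivatives are exponentially small in $N$.

The support of $\Phi$ has polynomial volume, and $\varepsilon\ge N^{-1/2}$. Hence
$\|\Phi\|_{H^2}\le C\varepsilon$, and \eqref{eq:sobolev} completes the proof.
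\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:upper}.}
Lemma~\ref{lem:step} can be iterated because the past never determines $w_t$ to
better than the shot noise. In the process \eqref{eq:process}, condition on
$w_{\tau-2}$ and $q_\tau,\dots,q_t$. Then $w_t$ is Gaussian, with a random mean
$\mu_t$ and a deterministic variance $\Lambda_t$, starting from
$\Lambda_{\tau-1}=N_{\tau-1}\sin^2\theta$. Observing $q_t$ adds $4c^2/(s^2N_t)$
to the inverse variance of $w_{t-1}$, and $w_t=2cq_t-2w_{t-1}$. This gives the
Kalman recursion
\begin{equation}
\frac{N_t}{\Lambda_t}=\frac12\,\frac{N_{t-1}}{\Lambda_{t-1}}+\frac{c^2}{s^2}.
\end{equation}
Thus $\Lambda_t\asymp N_t$, uniformly in $t$ and $\tau$. Also
$\E\mu_t^2\le\E w_t^2\le\eta_t^2$, because $\E w_t^2$ obeys the recursion that
led to \eqref{eq:second}.

Define a positive operator on $S$, the registers and the value of $W_t$ by
\[
\Omega_t=\E\Big[\rho_S(w_{\tau-2})\otimes\bigotimes_{r=\tau}^t\proj{\phi^r_{q_r}}
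\otimes\nu_{\mu_t,\Lambda_t}\Big].
\]
Given the past, $p(q,n)$ is the density of $q_t$ at $q$ multiplied by
$g_{\mu_t,\Lambda_t}(n)$. Hence $\|\mathcal M_t\Omega_{t-1}-\Omega_t\|_1$ is at
most the expectation of the left side of \eqref{eq:step}, with $\mu=\mu_{t-1}$
and $\Lambda=\Lambda_{t-1}$. Discarding the values of $n$ outside the allowed
range only reduces that distance.

We have $\E|\mu_{t-1}|\le\eta_t=\sigma_*^2\sqrt{N_t}$, and the event
$|\mu_{t-1}|>N_t/4$ has probability at most $4\eta_t/N_t$. If
$\bar\sigma\ge\sigma_*$, choose $\ell=\sigma_*^{2/3}\bar\sigma^{1/3}$. Then
\begin{equation}\label{eq:perstep}
\|\mathcal M_t\Omega_{t-1}-\Omega_t\|_1
\le C\Big(\frac1\ell+\frac{\sigma_*^2}{\ell^2}+\sqrt{\frac\ell{\bar\sigma}}+\frac{\eta_t}{N_t}\Big)
\le C\Big(\frac{\sigma_*(t)}{\sigma_t}\Big)^{1/3}+Ce^{-t/C}.
\end{equation}
The last step uses $\sigma_*/\sqrt{N_t}\le CN_t^{-1/4}$. If
$\bar\sigma<\sigma_*$, the final bound is trivial.

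It remains to treat the two ends. Given $W_{\tau-2}=w$, the dephased $W_{\tau-1}$
is a sum of independent signs, with mean $2w\cos\theta$ and variance
$N_{\tau-1}\sin^2\theta$. A sum of independent Bernoulli variables with standard
deviation $\Sigma$ is within $O(1/\Sigma)$ of the matching discretized normal law
in total variation~\cite{cgs}. So the dephased state at time $\tau-1$ is within
$CN_\tau^{-1/2}$ of $\Omega_{\tau-1}$. At time $T$, the mass of
$\nu_{\mu_T,\Lambda_T}$ is bounded, and equals $1+O(e^{-N_T/C})$ unless
$|\mu_T|>N_T/2$. Summing $\Omega_T$ over $W_T$ therefore gives $D_{\rm cl}$ up to
$C\omega^T$.

Channels contract the trace norm, so the errors \eqref{eq:perstep} add. Together
with \eqref{eq:deph}, this proves \eqref{eq:main}.\qed

\subsection{Failure of the sum rule below the threshold}

We now prove Theorem~\ref{thm:lower}. Take $k_m(q)=f(m-q)$ with $m\in\mathbb R$,
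where $f$ is either the Gaussian or the box
$\sigma^{-1/2}1_{[-\sigma/2,\sigma/2)}$. The box describes bins with a uniformly
random offset, the outcome being the center of the bin. By convexity, a lower
bound for the box implies the same bound on average over offsets.

Write $f(m)=(2\pi)^{-1/2}\int\hat f(u)e^{-ium}du$. For any operator $O$,
\begin{equation}\label{eq:kick}
\int dm\,e^{idm}K_mOK_m=\int du\,\hat f(u)\overline{\hat f(u-d)}\;
e^{-i(u-d)Q_t}\,O\,e^{iuQ_t}.
\end{equation}
Setting $d=0$ shows that an unread measurement is a rotation, with $u$ drawn from
$|\hat f|^2$. By \eqref{eq:deph}, we may work in the dephased chain. Given
$W_{t-1}=w$ and $u$, the variable $W_t$ is a sum of independent signs with means
$\pm\gamma(u)$, so
\begin{equation}\label{eq:kickmoment}
\E[W_t^2\,|\,w,u]=N_t+\gamma(u)^2(4w^2-N_t),\qquad\cos\theta\le\gamma(u)\le1 .
\end{equation}
By \eqref{eq:second}, \eqref{eq:fourth} and \eqref{eq:kickmoment}, at the times
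$\tau-1\le t\le\tau+1$ we have $\E W_t^2\ge N_t$, $\E W_t^2\asymp\eta_\tau^2$ and
$\E W_t^4\le C\eta_\tau^4$.

Suppose that the theorem fails. Then $\|\Delta^{\mathbf t}\|_1\to0$ along a
sequence with $\tau\to\infty$ and $\sigma\le K\sigma_*(\tau)$. Passing to a
subsequence, either $\sigma$ is bounded or $\sigma\to\infty$. In each case we
compare the laws $p_1$ and $p_0$ of $(m_\tau,m_{\tau+2})$, with and without the
measurement at $\tau+1$. Constants may now depend on the sequence.

\noindent\textbf{Bounded resolution.}
The average $\E\cos2u$ equals $e^{-1/(2\sigma^2)}$ for the Gaussian and
$\max(0,1-2/\sigma)$ for the box. Hence $\E\gamma(u)^2-\cos^2\theta$ is bounded
away from zero. Given $W_{\tau+1}=w$, the second moment of $Q_{\tau+2}$ is
$4c^2w^2+s^2N_{\tau+2}$. The outcome $m_{\tau+2}$ is $Q_{\tau+2}$ plus
independent centered noise. By \eqref{eq:kickmoment}, the middle measurement
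therefore raises $\E m_{\tau+2}^2$ by
\[
4c^2\big(\E\gamma(u)^2-\cos^2\theta\big)\big(4\E W_\tau^2-N_{\tau+1}\big)\ge\eta_\tau^2/C .
\]
The fourth moment of $m_{\tau+2}$ is $O(\eta_\tau^4)$ under both laws. The
Cauchy--Schwarz inequality gives
\[
\eta_\tau^2/C\le\int m_{\tau+2}^2\,|p_1-p_0|\le C\eta_\tau^2\,\|p_1-p_0\|_1^{1/2},
\]
a contradiction.

\noindent\textbf{Diverging resolution.}
We use a combination of the two outcomes in which the unperturbed growth cancels:
\begin{equation}
\mathcal X=\frac{m_{\tau+2}-4\cos^2\theta\;m_\tau}{\mathcal L},\qquad
\mathcal L=\frac{\eta_\tau}{\sigma^2}\ge\frac{\sqrt{N_\tau}}{K^2}.
\end{equation}
Along a further subsequence, $\sqrt{N_\tau}/\mathcal L$ converges, and
$W_{\tau-1}/\eta_\tau$ converges in law to some $M$. The moment bounds above give
$\E M^2>0$.

To compute $\E e^{i\zeta\mathcal X}$, apply \eqref{eq:kick} with
$d_{\tau+2}=\zeta/\mathcal L$, $d_{\tau+1}=0$ and
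$d_\tau=-4\cos^2\theta\,\zeta/\mathcal L$. Since $\sigma\le CN_\tau^{1/4}$, we
have $\sigma d_t\to0$. Continuity of translations in $L^2$ lets us replace
$\hat f(u)\overline{\hat f(u-d_t)}$ by $|\hat f(u)|^2$, with error $o(1)$. The
angles are then $u_t=z_t/\sigma$, where the $z_t$ are independent and have a
density that does not depend on $\sigma$. When the middle measurement is absent,
we set $u_{\tau+1}=0$.

For real arguments $a_-=\overline{a_+}$, so \eqref{eq:gen} equals
$|a_+|^{N_t}e^{2iw\arg a_+}$. The backward recursion thus closes on exponentials
$e^{i\kappa_tW_t}$, starting from $\kappa_{\tau+2}=0$. For fixed $z_t$, all the
$d_t$ and $\kappa_t$ are $O(N_\tau^{-1/2})$, and \eqref{eq:loga} gives
\[
\kappa_{t-1}=2\big(cd_t+\gamma(u_t)\kappa_t\big)+O(1/N_\tau),\qquad
N_t\ln|a_+|=-\frac{N_t}2(sd_t+\kappa_t\sin\theta)^2+o(1).
\]
Since $u_t\to0$, the product of the three moduli tends to
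$e^{-\beta^2\zeta^2/2}$, with the same $\beta\ge0$ under both laws. Three steps
of the recursion yield
\[
\kappa_{\tau-1}=\frac{8c\,\zeta}{\mathcal L}
\big(\gamma(u_\tau)\gamma(u_{\tau+1})-\cos^2\theta\big)+O(1/N_\tau).
\]
The last term is negligible because $\eta_\tau/N_\tau\to0$. Using
\eqref{eq:gamma} and dominated convergence, we conclude that under $p_\iota$, for
$\iota=0,1$,
\begin{equation}\label{eq:crossover}
\mathcal X\ \longrightarrow\
16\,c\,s^2\cos\theta\,\big(z_\tau^2+\iota\,z_{\tau+1}^2\big)M+\beta\xi
\qquad\text{in law}.
\end{equation}
Here $\xi$ is a standard Gaussian, and all the variables on the right are
independent.

The function $y\mapsto\E_\xi e^{-(y+\beta\xi)^2}$ is strictly decreasing in
$|y|$. Moreover, $z_{\tau+1}\ne0$ almost surely, and $M\ne0$ with positive
probability. The expectation of the bounded function $e^{-\mathcal X^2}$
therefore has a strictly smaller limit under $p_1$ than under $p_0$. This
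contradicts $\|p_1-p_0\|_1\to0$ and proves Theorem~\ref{thm:lower}.\qed

\end{document}
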